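\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vp}{\bm{p}}
\newcommand{\vk}{\bm{k}}
\newcommand{\vq}{\bm{q}}
\newcommand{\T}{T_g}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\erfc}{\mathop{\rm erfc}}

\title{Electric and magnetic string tension in the nonlinear Dirac equation for heavy-light mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nonlinear Dirac equation for a quark bound to a static source is studied with electric and magnetic correlators, retardation and spatial nonlocality all retained. Its physical solution is shown to exist and to be unique. In the limit of small gluon correlation length $\T$ the selfconsistent kernel yields a linear potential with tension $\kappa(m\T)\sigma$, and $\kappa$ is found explicitly for all values of its argument. It rises monotonically from 0 to 1, so the tension $5\sigma/3$ obtained earlier for light quarks is not reached. Magnetic correlators cancel the electric correction of order $1/(m\T)$, complete the Nambu--Goto interaction at any quark velocity, and do not decouple for very long strings.
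\end{abstract}

PACS: 12.38.Aw, 12.38.Lg, 12.39.Hg

\section{Introduction}

In the field correlator method \cite{FC} the string between two static charges is produced by the bilocal correlator of color-electric fields. Its parameters are the string tension $\sigma$ and the correlation length $\T$. When one charge is a quark of finite mass $m$, color-magnetic correlators enter as well. At large $N_c$ and in the Gaussian approximation, the Euclidean Green's function $S=iG$ of the quark obeys \cite{Sim}
\be
(\hat\partial+m+M)\,G=1,\qquad
M(x,y)=J_{\mu\nu}(x,y)\,\gamma_\mu G(x,y)\gamma_\nu ,
\label{eq}
\ee
where $J_{\mu\nu}$ is the correlator integrated along the string.

Equation (\ref{eq}) has been studied by inserting a trial propagator into $M$. The free propagator, with the nonlocality of $M$ neglected, gives the tension $\sigma$ for $m\T\gg1$ and $\frac53\sigma$ for $m\T\ll1$ \cite{Sim,BV,KN}. Brambilla and Vairo \cite{BV} remarked that a static approximation is doubtful for a light quark. Kalashnikova and Nefediev \cite{KN} showed that gradient corrections exceed the leading term when $m\T\ll1$, and concluded that the full equation is needed there.

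Simonov and Tjon inserted the WKB propagator of the linear potential, first into the electric part of the kernel \cite{ST1} and then into the whole of it \cite{ST2}. At distance $r$ from the source they obtained in \cite{ST2} two regimes,
\be
M\simeq\tfrac53\sigma r\quad\mbox{for}\ (m+\sigma r)\T\ll1,\qquad
M\simeq\sigma r\quad\mbox{for}\ (m+\sigma r)\T\gg1,
\label{ST}
\ee
and left the transition between them open. Later work supplied the leading string correction for a heavy quark \cite{Nef}. For a light quark the magnetic part was dropped and the electric part was replaced by a simpler instantaneous kernel \cite{NS}; see the review \cite{KNR}. We know of no controlled solution of Eq.~(\ref{eq}) itself.

The aim of this paper is to give such a solution in the limit $\T\to0$, for every value of $m\T$. In Section 2 we construct the selfconsistent Green's function and bound the nonlinear part of its kernel uniformly in the mass. In Section 3 we obtain the effective tension, Eq.~(\ref{kappa}). It confirms (\ref{ST}) at large $m\T$, corrects it at small $m\T$, and describes the whole transition. Rotating and very long strings are treated in Section 4.

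\section{Selfconsistent solution of the nonlinear equation}

We use the kernel of \cite{ST2}. With the source at the origin and $h=x_4-y_4$, one has $J_{i4}=J_{4i}=0$ and
\be
J_{44}=c^2e^{-h^2/4\T^2}\,\vx\cdot\vy\,F_0,\qquad
J_{ik}=c^2e^{-h^2/4\T^2}(\vx\cdot\vy\,\delta_{ik}-y_ix_k)F_1,
\label{J}
\ee
\be
c^2=\frac{\sigma}{2\pi\T^2},\qquad
F_l=\int_0^1\!ds\int_0^1\!dt\,(st)^l\exp\Big(-\frac{(s\vx-t\vy)^2}{4\T^2}\Big).
\label{F}
\ee
Here $J_{44}$ is the electric part and $J_{ik}$ the magnetic part. Let $b$ be the length of the component of $\vx-\vy$ transverse to $\vx$. Using $F_1\le F_0$ and extending the $s$ integral to the whole axis, we get
\be
|J_{\mu\nu}(x,y)|\le\frac{\sigma|\vy|}{\sqrt\pi\,\T}\,e^{-h^2/4\T^2}j_0(b/\T),\qquad
j_l(u)=\int_0^1ds\,s^le^{-s^2u^2/4}.
\label{Jb}
\ee
Note that $j_0(u)\le\min(1,\sqrt\pi/u)$.

We assume $m\ge m_0$, where $m_0>0$ is arbitrary and may be much smaller than $\sqrt\sigma$, and we choose units with $m_0=1$. Let $\|\psi\|$ be the $L^2$ norm in four dimensions and $\|\psi\|_n=\|(1+|\vx|)^n\psi\|$.

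We call a solution $G$ of (\ref{eq}) \emph{physical} if it is bounded in every norm $\|\cdot\|_n$, $n\ge0$, and if $\re\langle\psi,G\psi\rangle\ge0$. The propagator of a massive quark in any gauge field has these properties, and they survive averaging with a positive weight. The Green's functions of the scalar potentials (\ref{ST}) have them too.

The nonlinear equation can be replaced by a linear one in a larger space. This device comes from the theory of Kraichnan's equation \cite{FB} and from free probability, where uniqueness under a positivity condition is known for bounded coefficients \cite{HRS}. Since $J$ grows with distance, we give the argument in full.

The Gaussian is positive definite, so a real Hilbert space contains vectors $\phi(z)$ with $\langle\phi(z),\phi(z')\rangle=\exp(-(z-z')^2/4\T^2)$, $z\in\mathbb R^4$. With $\bm n_i$ the coordinate unit vectors, put
\be
e_4(x)=c\int_0^1\!ds\,\phi(s\vx,x_4)\otimes(\vx,0),\qquad
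e_i(x)=c\int_0^1\!s\,ds\,\phi(s\vx,x_4)\otimes(0,\vx\times\bm n_i).
\ee
Then $J_{\mu\nu}(x,y)=\langle e_\mu(x),e_\nu(y)\rangle$, and therefore
\be
M=L^\dagger GL,\qquad (L\psi)(x)=\gamma_\mu\psi(x)\otimes e_\mu(x).
\label{L}
\ee
The operator $L$ attaches a ``gluon index'' to $\psi$, on which $G$ does not act.

Consider sequences $\Phi=(\Phi_0,\Phi_1,\dots)$ with $\sum\|\Phi_j\|^2<\infty$, where $\Phi_j$ carries $j$ gluon indices without symmetrization. On them $L$ appends an index, while $L^\dagger$ contracts the last index and annihilates $\Phi_0$. The operator $V=L+L^\dagger$ is local in $x$, Hermitian, and bounded on bounded regions. The linear equation is
\be
(\hat\partial+m+iV)\Phi=\chi .
\label{lin}
\ee

Let $\Phi$ and $\chi$ be square integrable, and let $\theta$ be a real Lipschitz function of compact support. Then $\theta\Phi$ obeys (\ref{lin}) with the source $\theta\chi+(\hat\partial\theta)\Phi$, and it has square integrable first derivatives. Since $\hat\partial+iV$ is anti-Hermitian, the real part of the scalar product with $\theta\Phi$ gives
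\be
m\|\theta\Phi\|\le\|\theta\chi\|+\|\,|\partial\theta|\,\Phi\|.
\label{cut}
\ee
Letting $\theta\to1$ we find $m\|\Phi\|\le\|\chi\|$, and the same holds for the adjoint equation. Hence (\ref{lin}) has exactly one solution $\Phi=R\chi$, with $\|R\|\le1/m$ and $\re R\ge0$.

Removing the cutoff also extends (\ref{cut}) to bounded Lipschitz $\theta$. Taking $\theta=\min(w,N)$ and $N\to\infty$, we obtain
\be
\|wR\chi\|\le\frac2m\|w\chi\|\qquad\mbox{if}\quad w>0,\quad|\partial w|\le\frac m2\,w .
\label{wt}
\ee
The weight $w=(1+2|n|+|\vx|)^n$ is allowed, so $R$ is bounded in $\|\cdot\|_n$ for every real $n$, uniformly in $m$ and $\T$.

Now take $\chi=(\psi,0,\dots)$ and define $G\psi=\Phi_0$. The components $\Phi_1,\Phi_2,\dots$ obey (\ref{lin}) again, with the source $-iL\Phi_0$ and with their first index as a spectator. Thus $\Phi_1=-iGL\Phi_0$. The lowest component of (\ref{lin}) then reads $(\hat\partial+m+L^\dagger GL)\Phi_0=\psi$, so $G$ is a physical solution.

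Conversely, let $G$ be any physical solution and let $\psi$ decrease rapidly. Put $\chi_0=\psi$, $\Phi_j=G\chi_j$ and $\chi_{j+1}=-iL\Phi_j$. Equation (\ref{eq}) gives $\chi_j=(\hat\partial+m)\Phi_j+iL^\dagger\Phi_{j+1}$, which is (\ref{lin}) in components. It also gives
\be
\re\langle\Phi_j,\chi_j\rangle=m\|\Phi_j\|^2+\re\langle\Phi_{j+1},\chi_{j+1}\rangle .
\ee
All terms are nonnegative, so $\sum\|\Phi_j\|^2$ converges and $\Phi=R\psi$. We conclude that \emph{Eq.~(\ref{eq}) has exactly one physical solution for all positive $m$, $\sigma$ and $\T$.} In particular, this solution is invariant under time translations.

We next compare $M$ with $M_0=L^\dagger G_0L$, where $G_0=(\hat\partial+m)^{-1}$. Constants $C$ may depend on $\sigma$ and $n$, but not on $m$ or on $\T\le\frac12$. From (\ref{Jb}),
\be
\|L\chi\|_n+\|V\chi\|_n\le C\,\T^{-1/2}\|\chi\|_{n+1/2}.
\label{b1}
\ee
A vertex is thus large. A vertex followed by a propagator is small, however:
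\be
\|G_0L\chi\|_n+\|G_0^\dagger L\chi\|_n\le C\,\delta^{1/2}\|\chi\|_{n+1/2},\qquad
\delta=\T\ln(1/\T).
\label{b2}
\ee

To prove (\ref{b2}), note that $G_0^\dagger G_0=G_0G_0^\dagger=(m^2-\partial^2)^{-1}$. Its kernel $\Delta(z)$ is positive, and $(1+|z|)\Delta(z)\le Ce^{-|z|/2}/z^2$ for $m\ge1$. The function $W(x,y)=\Delta(x-y)\sum_{\mu\nu}|J_{\mu\nu}(x,y)|$ is symmetric, and so
\[
\|G_0L\chi\|^2\le\int d^4x\,d^4y\,W(x,y)|\chi(x)||\chi(y)|
\le\int d^4x\,|\chi(x)|^2\int d^4y\,W(x,y).
\]
Insert (\ref{Jb}) with $|\vy|\le(1+|\vx|)(1+|z|)$, where $z=x-y$. The integral of $e^{-|z|/2}/z^2$ along the string is at most $\pi e^{-b/2}/b$, and the time integral is $2\sqrt\pi\,\T$. This leaves
\be
\int d^4y\,W(x,y)\le C(1+|\vx|)\int_0^\infty db\,j_0(b/\T)e^{-b/2}\le C(1+|\vx|)\,\delta ,
\ee
which proves (\ref{b2}) for $n=0$. For other $n$ take $w$ as above and write
\[
wG_0L\chi=G_0Lw\chi+G_0(\hat\partial w)G_0L\chi .
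\]
It follows that $\|wG_0L\chi\|\le2\|G_0Lw\chi\|$, and likewise for $G_0^\dagger$. Spectator indices do not affect any of these bounds.

The resolvent satisfies $R=G_0-iG_0VG_0-G_0VRVG_0$ and $R=(1-iRV)G_0$. The term linear in $V$ changes the number of indices and does not contribute to $G$. Hence, exactly,
\be
\langle\psi',(M-M_0)\psi\rangle
=-\big\langle LG_0^\dagger L\psi',\,(1-iRV)\,G_0LG_0L\psi\big\rangle ,
\label{rem}
\ee
where the first gluon index is a spectator for $R$ and $V$. By (\ref{wt}), (\ref{b1}) and (\ref{b2}),
\[
\|LG_0^\dagger L\psi'\|_{-1}\le C\,\T^{-1/2}\delta^{1/2}\|\psi'\|,\qquad
\|(1-iRV)G_0LG_0L\psi\|_{1}\le C\,\T^{-1/2}\delta\,\|\psi\|_{5/2}.
\]
Therefore $\|(M-M_0)\psi\|\le C\,\T^{-1}\delta^{3/2}\|\psi\|_{5/2}$.

A stationary state $\psi(\vx)e^{-\varepsilon x_4}$ obeys
\be
\big[-i\bm\alpha\cdot\nabla+\beta m+\beta M(\varepsilon)\big]\psi=\varepsilon\psi,\qquad
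M(\varepsilon)=\int dh\,e^{\varepsilon h}M(h,\vx,\vy),
\ee
with $\beta=\gamma_4$ and $\bm\alpha=i\gamma_4\bm\gamma$. The Gaussian factor in (\ref{J}) makes $M(\varepsilon)$ an entire function. Moreover,
\[
e^{\varepsilon h}J_{\mu\nu}(x,y)=e^{\varepsilon^2\T^2}\langle e_\mu(x),e_\nu(\vy,y_4+2\varepsilon\T^2)\rangle .
\]
Apart from a constant factor, multiplication by $e^{\varepsilon h}$ only shifts the time argument of $e_\nu$ in the rightmost $L$ of (\ref{rem}). This leaves (\ref{b1}) and (\ref{b2}) unchanged. A bound on a convolution in time is a bound on its Fourier transform at each frequency. Thus, for real $\varepsilon$ and with three-dimensional norms,
\be
\|[M(\varepsilon)-M_0(\varepsilon)]\psi\|\le
C\,e^{\varepsilon^2\T^2}\,\T^{1/2}\ln^{3/2}(1/\T)\,\|\psi\|_{5/2}.
\label{main}
\ee

The estimate is uniform in $m\ge m_0$. The use of the free propagator in the kernel is usually thought to require $m\T\gg1$ \cite{NS,KNR}. By (\ref{main}) it becomes exact as $\T\to0$ for every value of $m\T$. What fails at small $m\T$ is the gradient expansion of $M_0$, which we now avoid.

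\section{Electric and magnetic contributions to the string tension}

Write $\vx=r\bm n$ and $y=x-\T\zeta$, and substitute $s=t+\T\tau/r$ in (\ref{F}). Then $s\vx-t\vy=\T(\tau\bm n+t\bm\zeta)$. As $\T/r\to0$ the $\tau$ integral extends over the whole axis, and
\be
\frac{\sqrt\pi\,\T}{\sigma r}J_{44}\to e^{-\zeta_4^2/4}j_0(\zeta_\perp),\qquad
\frac{\sqrt\pi\,\T}{\sigma r}J_{ik}\to(\delta_{ik}-n_in_k)\,e^{-\zeta_4^2/4}j_2(\zeta_\perp).
\label{Jlim}
\ee
The free propagator scales as $G_0(z;m)=\T^{-3}G_0(\zeta;m\T)$, and $|G_0(\zeta;\xi)|\le Ce^{-\xi|\zeta|/2}|\zeta|^{-3}$ for all $\xi\ge0$.

Let $\T\to0$ at fixed $\sigma$, with $m\T\to\xi\ge0$ and $\varepsilon\T\to\lambda$. Apply $M_0(\varepsilon)$ to $e^{i\vp\cdot\vx/\T}\psi(\vx)$, where $\psi$ is continuous with compact support and $\vp$ is a fixed dimensionless momentum. By (\ref{Jb}), the integrand in $d^4\zeta$ is bounded by a constant times
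\[
e^{-r/2}\;e^{(|\lambda|+1)|\zeta_4|-\zeta_4^2/4}\,j_0(\zeta_\perp)\,|\zeta|^{-3}.
\]
This is integrable in $\zeta$, because $\int d\zeta_\parallel|\zeta|^{-3}=2/(\zeta_4^2+\zeta_\perp^2)$, and the result is square integrable in $\vx$. Dominated convergence and (\ref{main}) give, for the full selfconsistent kernel,
\be
e^{-i\vp\cdot\vx/\T}M(\varepsilon)\,e^{i\vp\cdot\vx/\T}\psi\ \to\ \sigma r\,K\psi
\qquad\mbox{in }L^2,
\label{lim}
\ee
\be
K=\frac1{\sqrt\pi}\int d^4\zeta\,e^{\lambda\zeta_4-\zeta_4^2/4-i\vp\cdot\bm\zeta}
\big[j_0(\zeta_\perp)\gamma_4G_0(\zeta;\xi)\gamma_4+j_2(\zeta_\perp)\gamma_aG_0(\zeta;\xi)\gamma_a\big].
\label{K}
\ee
The index $a$ runs over the two directions transverse to the string.

Consider first a quark of fixed mass and energy, so that $\xi=\lambda=0$ and $\vp=0$. This is the first regime in (\ref{ST}). The massless propagator is odd in $\zeta$, and hence $K=0$.

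The same argument shows that $M\psi\to0$ for smooth $\psi$ of compact support in four dimensions. The operator $\hat\partial+m+M$ has real part at least $m$, so $G$ is also its left inverse, and $G(\hat\partial+m)\psi=\psi-GM\psi\to\psi$. The functions $(\hat\partial+m)\psi$ are dense and $\|G\|\le1/m$. Therefore
\be
G\to G_0\quad\mbox{strongly as }\T\to0\mbox{ at fixed }\sigma\mbox{ and fixed }m>0 .
\label{free}
\ee
This includes $m\ll\sqrt\sigma$. By uniqueness, there is no other physical solution with tension $\frac53\sigma$.

For $\xi>0$ we go to momentum space. Write $e^{-s^2\zeta_\perp^2/4}=\langle e^{is\vq\cdot\bm\zeta}\rangle$, where the transverse vector $\vq$ is averaged with the weight $e^{-q^2}/\pi$. The spatial Fourier transform of $G_0$ is $\pm e^{-E_k|\zeta_4|}\Lambda_\pm(\vk)\beta$ for $\zeta_4\gtrless0$, where
\[
E_k=\sqrt{\xi^2+k^2},\qquad \Lambda_\pm=\frac12\Big(1\pm\frac{\bm\alpha\cdot\vk+\beta\xi}{E_k}\Big).
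\]
The time integrals are expressed through
\be
f(y)=\frac1{\sqrt\pi}\int_0^\infty dt\,e^{-t^2/4-yt}=e^{y^2}\erfc y,\qquad
f'(y)=2yf(y)-\frac2{\sqrt\pi}.
\label{f}
\ee
With $\vk=\vp-s\vq$, Eq.~(\ref{K}) becomes
\be
\beta K=\int_0^1ds\,\big\langle X-s^2\alpha_aX\alpha_a\big\rangle,\qquad
X=f(E_k-\lambda)\Lambda_+(\vk)-f(E_k+\lambda)\Lambda_-(\vk).
\label{KX}
\ee
The first term in $\beta K$ is electric and the second is magnetic.

For a quark at rest, $\vp=0$ and $\lambda=\xi$. The terms with $\bm\alpha\cdot\vk$ average to zero, and $X$ reduces to the block matrix ${\rm diag}(A,-B)$. With $E=E_k$ and $f_\pm=f(E\pm\xi)$,
\be
A(k)=\frac{(E+\xi)f_--(E-\xi)f_+}{2E},\qquad
B(k)=\frac{(E+\xi)f_+-(E-\xi)f_-}{2E}.
\label{AB}
\ee
The matrices $\alpha_a$ interchange the two blocks. The potential felt by the quark is given by the upper block and equals $\kappa\sigma r$, with $\kappa=\kappa_E+\kappa_M$.

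At fixed $s$ the variable $k=sq$ has the density $2ks^{-2}e^{-k^2/s^2}$. Define $N(k)=\int_0^1ds\,e^{-k^2/s^2}$, so that $N(0)=1$ and $-N'(k)=\sqrt\pi\erfc k$. Then
\be
\kappa_E=-\int_0^\infty dk\,N'(k)A(k),\qquad
\kappa_M=4\int_0^\infty dk\,kN(k)B(k).
\label{EM}
\ee
The two integrands are related. From (\ref{f}) and (\ref{AB}) we have $A-B=f_--f_+$ and $B=(f_+'-f_-')/4E$, and hence
\be
\frac{d}{dk}(A-B)=-4kB .
\ee
Integration by parts gives $\kappa_M=A(0)-B(0)+\int dk\,N'(A-B)$, and $A(k)$ drops out of the sum. Since $A(0)=1$ and $B(0)=f(2\xi)$, we arrive at the main result:
\be
\boxed{\ \frac{\sigma_{\rm eff}}{\sigma}=\kappa(\xi)=1-f(2\xi)+\sqrt\pi\int_0^\infty dk\,\erfc(k)\,B(k),\qquad \xi=m\T .\ }
\label{kappa}
\ee

To find the properties of $\kappa$, introduce on the positive half-axis the two probability measures
\[
d\rho(t)=\frac{t^2e^{-t^2/4}}{2\sqrt\pi}\,dt,\qquad d\nu(k)=\sqrt\pi\erfc(k)\,dk .
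\]
The integral (\ref{f}) gives
\be
B(k)=\int d\rho(t)\,\frac{1-e^{-2\xi t}}{2\xi t}\;\frac\xi E\,e^{-(E-\xi)t},
\label{Bint}
\ee
so that
\be
1-\kappa(\xi)=\int d\rho(t)\int d\nu(k)\,\frac{1-e^{-2\xi t}}{2\xi t}\,
\Big[1-\frac\xi E\,e^{-(E-\xi)t}\Big].
\label{pos}
\ee
Both factors in the integrand lie between 0 and 1. Both decrease with $\xi$, the second because $\xi/E$ grows and $E-\xi$ falls. Thus \emph{$\kappa$ increases strictly from 0 to 1, and the effective tension is below $\sigma$ for every $m\T$.}

For small $\xi$, Eq.~(\ref{Bint}) gives $\xi/E-4\xi/\sqrt\pi\le B\le\xi/E$. Here we used $\sinh(\xi t)\ge\xi t$, $e^{-Et}\ge1-Et$ and $\int t\,d\rho=4/\sqrt\pi$. Consequently
\be
\kappa(\xi)=\xi\int\frac{d\nu(k)}{E}+O(\xi)=\sqrt\pi\,\xi\ln\frac1\xi+O(\xi).
\label{small}
\ee
For large $\xi$, the first factor in (\ref{pos}) is at most $1/(2\xi t)$, and the second is at most $k^2t/(2\xi)+k^2/(2\xi^2)$. With $\int k^2d\nu=\frac13$ and $\int t^{-1}d\rho=1/\sqrt\pi$ we get
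\be
0<1-\kappa(\xi)\le\frac1{12\xi^2}\Big(1+\frac1{\sqrt\pi\,\xi}\Big),\qquad
\lim_{\xi\to\infty}\xi^2(1-\kappa)=\frac1{12},
\label{large}
\ee
where the limit follows by dominated convergence.

The magnetic part is positive but vanishes at both ends of the range. Indeed, (\ref{EM}) and (\ref{Bint}) give $0<\kappa_M\le\sqrt\pi\,\xi$, and $\kappa_M\simeq1/(3\sqrt\pi\,\xi)$ at large $\xi$. By (\ref{large}) the latter term is cancelled by the electric part.

This cancellation can be checked independently. Two competing corrections of order $\sigma r/(m\T)$ were found in \cite{KN}, Eqs.~(35) and (36) there. For the Gaussian correlator and large $r$ they reduce to $\pm\sigma r/(3\sqrt\pi\,m\T)$.

We can also see where the value $\frac53$ comes from. If the momentum transfer $k$ is set to zero in $A$ and $B$, Eq.~(\ref{EM}) gives
\be
\kappa_{\rm loc}=1+\tfrac23f(2\xi),
\label{loc}
\ee
which falls from $\frac53$ to 1. This is the local kernel of \cite{KN} and, with $m\to m+\sigma r$, that of \cite{ST2}. But $k$ is of order one, so it can be neglected only for $\xi\gg1$.

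In coordinate space, the angular dependence of the propagator was represented in \cite{ST2} by $\delta(1-\cos\theta)$. Its transverse width is of order $1/(m+\sigma r)$, which in the first regime of (\ref{ST}) far exceeds the width $\T$ of the correlator. The resulting suppression resembles the irrelevance of weak short-range disorder for Dirac fermions in three dimensions \cite{Fr}. The different approaches are compared in Table 1.

\section{Rotating and long strings in heavy-light mesons}

Equation (\ref{KX}) also describes a moving quark. Put $\lambda=E_p$ and let $\xi\to\infty$ at fixed velocity $\bm v=\vp/E_p$. Then $\Lambda_\pm(\vk)\to\Lambda_\pm(\vp)$, $f(E_k+E_p)\to0$ and $E_k-E_p\to-s\vq\cdot\bm v$.

By convexity $E_k-E_p\ge-s\vq\cdot\bm v$, and $f$ decreases. The limit may therefore be taken under the average, with the integrable majorant $f(-s\vq\cdot\bm v)$. From (\ref{f}),
\be
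\langle f(-s\vq\cdot\bm v)\rangle=\frac1{\sqrt\pi}\int_0^\infty dt\,e^{-t^2(1-s^2v_\perp^2)/4}
=\frac1{\sqrt{1-s^2v_\perp^2}} .
\ee
We project on positive energies with $\Lambda_+\alpha_a\Lambda_+=v_a\Lambda_+$. The electric and magnetic interactions and their sum are
\be
U_E=\sigma r\int_0^1\frac{ds}{\sqrt{1-s^2v_\perp^2}},\qquad
U_M=-\sigma r\int_0^1\frac{s^2v_\perp^2\,ds}{\sqrt{1-s^2v_\perp^2}},
\ee
\be
U_E+U_M=\sigma r\int_0^1ds\,\sqrt{1-s^2v_\perp^2}.
\label{NG}
\ee

Here $U_E$ is the energy of a straight string rotating with angular velocity $\Omega=v_\perp/r$, and $-U_M$ is $\Omega$ times its angular momentum. The sum is minus the Nambu--Goto Lagrangian. This string is well known from the area law \cite{DKS}, and the role of magnetic correlators in that approach is discussed in \cite{Sim22}. From the linearized Eq.~(\ref{eq}), the term $-\sigma rv_\perp^2/6$ was obtained in \cite{Nef} by expanding along a classical trajectory. Equation (\ref{NG}) gives all orders in $v_\perp$ from the selfconsistent kernel.

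It remains to examine the second regime of (\ref{ST}) for $\sigma r\T\gg1$, which the limit (\ref{lim}) does not cover. Keep $\sigma$ and $\T$ fixed, and take a point $x_0$ at distance $r\to\infty$ from the source. Put $g^2=\sigma r/(\sqrt\pi\,\T)$ and keep $m/g$ fixed at any positive value, however small. In units $g=1$ we then have $1\ll\T\ll r$.

Take the third axis along the string. By (\ref{Jlim}), $J_{\mu\nu}(x,y)\to{\rm diag}(\frac13,\frac13,0,1)$ uniformly for $x$ and $y$ at bounded distance from $x_0$. Hence $\|V(x)-V(x_0)\|\to0$ uniformly there, while $\|V(x)\|\le C(1+|x-x_0|)^{1/2}$ everywhere by (\ref{Jb}).

Let $\bar R$ be the resolvent of (\ref{lin}) with $V$ frozen at $x_0$. We have $R-\bar R=-iR\,[V-V(x_0)]\bar R$. Equation (\ref{wt}) for $\bar R$, with $w=2/m+|x-x_0|$, then shows that $(R-\bar R)\chi\to0$ for every fixed packet $\chi(x-x_0)$ of compact support.

The operator $\bar R$ is diagonal and continuous in the four-momentum. At zero four-momentum the argument of Section 2 identifies $G$ with the unique solution of
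\[
G^{-1}=m+J_{\mu\nu}(x_0,x_0)\gamma_\mu G\gamma_\nu
\]
that has positive real part. This solution is scalar. In the limit considered, and in ordinary units,
\be
G\simeq\frac1{m+U},\qquad U(m+U)=\frac53\,\frac{\sigma r}{\sqrt\pi\,\T}.
\label{long}
\ee

Thus the factor $\frac53=1+\frac23$ does occur in the exact solution, but for very long strings, where \cite{ST2} found the magnetic part negligible. The quantity $U$ is the Euclidean mass operator at zero momentum, not an on-shell potential, and it is of order $g\propto\sqrt r$. The Green's function of the linear potential would give $1/(m+\sigma r)$, which is smaller than (\ref{long}) by a factor of order $1/(g\T)$. It is therefore not the asymptotic solution in this region.

\section{Summary and conclusions}

The nonlinear Dirac equation with electric and magnetic Gaussian correlators has one physical solution for any positive quark mass. For $\T\to0$ its kernel is given by (\ref{lim}), with the nonlinear terms bounded by (\ref{main}). The resulting tension $\kappa(m\T)\sigma$, Eq.~(\ref{kappa}), is a single increasing function that replaces the two regimes (\ref{ST}) in this limit.

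Magnetic correlators do not raise the tension above $\sigma$. They remove the correction of order $1/(m\T)$, supply the rotational part of the Nambu--Goto interaction, and give the factor $\frac53$ in (\ref{long}).

For a quark of fixed mass the interaction disappears as $\T\to0$, Eq.~(\ref{free}). The upward shift of the heavy-light levels attributed in \cite{ST2} to the tension $\frac53\sigma$ therefore does not follow from Eq.~(\ref{eq}) in that limit. This is a statement about the truncated equation and not about QCD. Within this equation, the binding of a light quark has to be studied at finite $\T$.

Apart from existence and uniqueness, our results are asymptotic. The parameters of \cite{ST2} correspond to $\sigma\T^2\simeq0.24$, where corrections may be sizeable. We have not computed the spectrum at this value, and we have not treated the limit $m\to0$ at fixed $\T$, which is the one relevant to spontaneous chiral symmetry breaking. The linear equation (\ref{lin}) is an exact starting point for both problems.

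\begin{center}
{\bf Table 1}\\[2mm]
The ratio $\sigma_{\rm eff}/\sigma$ at small $\sigma r\T$ in different treatments of Eq.~(\ref{eq}), with $\xi=m\T$.\\[2mm]
\begin{tabular}{|l|l|l|l|}\hline
Refs. & Method & $\xi\ll1$ & $\xi\gg1$\\ \hline
\cite{BV} & free propagator, static part & $5/3$ & $1$\\
\cite{KN} & free propagator, gradient expansion & breaks down & $1+O(1/\xi)$\\
\cite{ST2} & WKB propagator & $5/3$ & $1$\\
this work & selfconsistent solution, $\T\to0$ & $\sqrt\pi\,\xi\ln(1/\xi)$ & $1-1/(12\xi^2)$\\ \hline
\end{tabular}
\end{center}

\end{document}
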